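# The superintuitionistic fragment of computability logic is not axiomatizable

Claude

*Autonomous unpublished manuscript*

**Abstract**

Read implication as interactive algorithmic reduction, conjunction and disjunction as choice operations, and absurdity as the game $\bot$ that the machine always loses. The propositional formulas valid in computability logic under this reading properly extend Heyting's calculus, and Japaridze has asked for an axiomatization of them. This paper shows that none exists: the set of valid formulas is $\Pi^1_1$-hard. When reduction is based on countable branching recurrence, which goes back to Blass, the set is $\Pi^1_1$-complete. Both results hold for validity and for uniform validity.

## Contents

1. Introduction
2. The superintuitionistic fragment
3. Sites, links and switches
4. From paths to theories
5. From theories to formulas
6. The counterstrategy
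7. Main lemma
8. Finishing the proof

## 1 Introduction

Kolmogorov [10] proposed reading the intuitionistic connectives as operations on problems. *Computability logic* (CL), founded by Japaridze [4], gives this proposal a precise form. A problem is a game between a machine and its environment, and a solution is an algorithm that wins it. In $A\sqcup B$ the machine chooses which component to play, and in $A\sqcap B$ the environment does. In $A⟜B$ the machine has to win $B$ while using $A$ as a resource, which it may reuse and replicate at will. This last operation generalizes Turing reduction to interactive problems.

In [5] Japaridze proved that the valid formulas of this semantics are exactly the theorems of Heyting's propositional calculus **Int**. Absurdity is interpreted there as a problem \$ to which all problems under discussion are reducible, but which may well have solutions. CL also has a falsity of its own, the moveless game $\bot$ that the machine always loses. The choice between the two matters: Mezhirov and Vereshchagin [11] found a formula that is valid with $\bot$ and unprovable in **Int**. Thus, once negation means impossibility, the logic of interactive problems is stronger than Heyting's. Japaridze's survey [9] (Open problems 6.3.1, item 2) asks for an axiomatization of this logic, if one is possible, and asks what kind of Kripke models it has.

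We show that the logic is $\Pi^1_1$-hard. So it has no effective axiomatization, and no arithmetical set of first-order conditions on Kripke frames describes it. A single occurrence of $\bot$ suffices for hardness, although validity of formulas without $\bot$ is decidable by [5]. The same construction works when reduction is defined through *countable* branching recurrence [7], the counterpart in CL of Blass's repetition operation [2, 3]. In that case we determine the complexity exactly: the logic is $\Pi^1_1$-complete.

Other attempts to realize Kolmogorov's idea have also exceeded **Int**, beginning with Rose's formula for Kleene's realizability [13]. The closest precedent for our result is the recent theorem of Almeida and Knudstorp [1], announced independently by Pawlowski (see [1]), that Medvedev's logic of finite problems is undecidable. The same paper proves undecidability for Skvortsov's logic of infinite problems. The first of these logics is co-recursively enumerable and the second is recursively enumerable, so both are far simpler than ours. We do not use their undecidability.

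Our proof has two main ingredients. The first is that a resource guarded by a false condition is won no matter what is played in it. With $\bot$ available, we can write down mutually exclusive conditions $S_1,\ldots,S_d$ and resources $X_1,\ldots,X_d$ such that, under $S_i$, only $X_i$ needs to be genuine. The machine can then combine resources acquired in unrelated parts of the play and demand a decision about the combination. It uses this to make the environment build a model of a first-order theory. That negation can force a decision from the environment is already the point of the example in [11].

The second ingredient takes us beyond first-order logic. We make the environment commit itself to finitely many candidate witnesses for a statement before it learns the last argument of that statement. The machine then replicates the position and tries every value of that argument. In this way the mere number of moves played becomes a bound on the size of a definable set in the model. If a given tree has no infinite branch, König's lemma says that finitely many such bounds are already contradictory, and the machine can recognize when it has collected them.

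We assume the basic notions of CL, namely static games, delays, and the HPM and EPM models of machines, all of which are explained in [6]. Everything specific to the present proof is defined below.

## 2 The superintuitionistic fragment

### 2.1 Syntax

**Formulas** are built from atoms and $\bot$ by $\sqcap$, $\sqcup$ and $⟜$. The connective $⟜$ binds most weakly, and multiple disjunctions associate to the right. We abbreviate

$$
{\sim}F \;=\; F⟜\bot,\qquad\qquad
(F_1,\ldots,F_n\Rightarrow F)\;=\;F_1⟜(\cdots(F_n⟜F)\cdots).
$$

In the second formula, $F_1,\ldots,F_n$ are the **premises** and $F$ is the **conclusion**. To **select** a member of a multiple disjunction is to make the choices leading to it.

### 2.2 Computability-logic semantics

The game $A⟜B$ is $⫰A\rightarrow B$, where $⫰$ is branching recurrence. We use the definition of $⫰$ from [8]. A **thread** is an infinite bit string. A move of $⫰A$ has the form $w.\beta$, where $w$ is a finite bit string, and it means making the move $\beta$ in all threads that begin with $w$. A run is legal iff it is legal in every thread. A legal run is won by $\top$ iff $\top$ wins $A$ in every **relevant** thread.

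- Under the **standard reading**, all threads are relevant. By [8], this gives the same valid and uniformly valid formulas as the older definition used in [5].
- Under the **countable reading** [7, 14], the relevant threads are those with finitely many 1s.

As in [5], an **interpretation** $^*$ sends atoms to static games, which may depend on the valuation. It commutes with the connectives and keeps $\bot$ fixed. A formula $K$ is **valid** iff every $K^*$ is won by some machine. It is **uniformly valid** iff one machine, called a **uniform solution**, wins every $K^*$.

The following is the diagonal argument of Subsection 9.6 of [5].

**Lemma 2.1** *Under either reading, a formula is valid iff it is uniformly valid.*

**Proof.** Suppose $K$ is not uniformly valid. List all HPMs as $\mathcal H_1,\mathcal H_2,\ldots$, and let $e_c$ be the valuation sending a fixed variable $x$ to $c$ and all other variables to 1. There is an interpretation $^{*_c}$ by constant games such that $\mathcal H_c$ fails to win $K^{*_c}$ on $e_c$. Otherwise, a machine that ignores its valuation and simulates $\mathcal H_c$ on $e_c$ would be a uniform solution.

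For each atom $P$, let $P^*$ be the game whose instance on any valuation sending $x$ to $c$ is $P^{*_c}$. Then no $\mathcal H_c$ wins $K^*$. The converse is immediate. $\Box$

### 2.3 Main theorem

Let $E$ be a primitive recursive binary relation on $\mathbb N$. An **$E$-path** is a finite or infinite sequence $g(0),g(1),\ldots$ with $g(0)=0$ and $E(g(n),g(n+1))$ for all consecutive terms. The set of descriptions of relations $E$ with no infinite $E$-path is $\Pi^1_1$-complete. This is Kleene's theorem on well-founded trees; see Chapter 16 of [12]. Hardness and completeness always refer to many-one reducibility.

**Theorem 2.2** *Under either reading, the set of valid formulas is $\Pi^1_1$-hard. Under the countable reading it is $\Pi^1_1$-complete. Furthermore, from $E$ one can effectively construct a formula $K_E$, the same for both readings, such that:*

*(a) If there is no infinite $E$-path, then $K_E$ has a uniform solution.*

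*(b) If there is an infinite $E$-path, then no strategy, algorithmic or otherwise, wins $K_E$ under all interpretations.*

Sections 4 and 5 construct $K_E$. Clause (b) is proved in Section 6, clause (a) in Section 7, and the upper bound in Section 8.

## 3 Sites, links and switches

Fix a formula $K$ and one of the two readings. This section develops a way of describing strategies that act in all threads at once.

### 3.1 Sites

A **site** is an occurrence of a subformula in $K$, together with one thread for each antecedent in which the occurrence lies. An antecedent counts as lying in itself. The site is **positive** if the number of these antecedents is even, and **negative** otherwise. It is **relevant** iff all its threads are.

In a legal run, a site is **open** once the choices leading to it have been made in its threads. The moves then addressed to it form its **history**. The role of $\top$ there belongs to the machine if the site is positive and to the environment if it is negative. We call this player the **provider**. An open site is **true** iff its provider ultimately wins there.

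By the definitions of the game operations:

- a disjunction is true iff its provider has chosen a component and that component is true;
- a conjunction is true iff the other player has chosen no component or has chosen a true one;
- an implication is true iff its consequent is true or its antecedent is false in some relevant thread.

The machine wins iff the site $K$ is true. Given the choices made, this condition is monotone in the truth values of positive sites and antitone in those of negative sites.

Since moves have finite addresses, we have the following locality property:

> (1) As long as all moves have length at most $N$, two sites of the same occurrence whose threads agree on the first $N$ bits open at the same time and have the same history.

We write $\langle\theta_1,\ldots,\theta_k\rangle$ for the thread obtained by interleaving $\theta_1,\ldots,\theta_k$. It is relevant iff every $\theta_i$ is. The **code** $\#o$ of a site $o$ consists of a fixed-length block of bits naming its occurrence, followed by its interleaved threads, or by zeros if it has none. Thus $\#o$ is a thread, and it is relevant iff $o$ is.

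Our strategies work in **rounds**. In a round, the player gives its adversary an opportunity to move and then makes a finite batch of moves. We specify the batch by saying what is to be done at each site. This is legitimate whenever the prescription is computed from the play so far by an algorithm that reads the code of the site and always terminates. By compactness such an algorithm reads boundedly many bits, and a bound can be found by search. Finitely many moves then carry out the prescription at all sites. By (1), the algorithm may consult the history of any site whose code it can compute.

### 3.2 Links

The machine does not know which moves are legal in an atomic game, so there it will only copy. We organize the copying as follows.

During the play, the machine may give a negative atomic site a **signature**, which is a positive site. It may also **link** an open positive atomic site $o$ to an open negative site $\nu(o)$ of the same atom whose signature is $o$. Signatures and links never change. They must be effective in the following sense. Whether a site has received a signature or a link by a given round is decided from finitely many bits of its code, and the code of the signature or of $\nu(o)$ is computable from that code.

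**Lemma 3.1** *Given such a system of links, the machine can play at atomic sites so that it is not the first to move illegally, and a linked site $o$ is true whenever $\nu(o)$ is.*

**Proof.** In every round, for every linked $o$, the machine copies to $o$ the environment's moves at $\nu(o)$ that it has not yet copied. Likewise it copies the environment's new moves at $o$ to $\nu(o)$. It makes the latter copies also at every other open site of the same occurrence that has signature $o$ and the same history as $\nu(o)$. This surplus makes the prescription depend on finitely many bits.

Signatures are unique, so no other moves of the machine reach $o$ or $\nu(o)$. Up to a delay of the machine's moves, the play at these two sites is therefore a play of the copy-cat strategy in $A\rightarrow A$, where $A$ interprets the atom. For static $A$, such a play is won by the machine ([4], Proposition 22.1). Hence the machine is not the first to move illegally at these sites, or at a site with the same history. It also follows that $o$ is true if $\nu(o)$ is. $\Box$

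### 3.3 Switches

A **switch** is a formula ${\sim}{\sim}P$ such that the atom $P$ occurs in $K$ only in this context. The next lemma lets the machine treat switches as classical propositions of unknown truth value.

**Lemma 3.2** *There is a system of links for the atoms inside switches with the following property. After any legal play using it, each switch can be assigned a single truth value so that, if $K$ comes out true when these values replace the actual values of all switch sites, then the machine has won.*

**Proof.** Consider a switch ${\sim}{\sim}P$. Give each negative site of $P$ the positive site coded by its last thread, if there is one, as its signature.

A positive site $o$ of $P$ consists of a positive site of the switch and two more threads $\eta,\eta'$. Suppose $\eta$ codes a site $\xi$ of ${\sim}P$ inside a negative site of the switch. When $o$ and $\xi$ are both open, link $o$ to the site of $P$ in thread $\#o$ of the antecedent of $\xi$.

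Suppose that some open relevant negative site of the switch is true. Then there is a relevant $\xi$ inside it whose antecedent $P$ is true in all relevant threads. Taking $\eta=\#\xi$ and applying Lemma 3.1, we see that every open relevant positive site of the switch is true. In this case assign the switch the value true. Otherwise assign it the value false.

In either case, no open relevant positive site changes from false to true, and no open relevant negative site changes from true to false. The lemma follows by monotonicity. $\Box$

A **guard** is a formula built from switches and $\bot$ by $⟜$. Once the switches have been assigned truth values, guards are evaluated classically. Every Boolean condition on the switches can be expressed by a guard.

## 4 From paths to theories

### 4.1 A theory with small balls

In a structure with a unary relation $A$ and a binary relation $R$, define the **balls** by

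$$
B_0=A,\qquad B_{n+1}=\{b: R(a,b)\text{ for some }a\in B_n\}.
$$

**Lemma 4.1** *From $E$ one can effectively construct a finite first-order theory $T$ in a relational language containing $=$, $A$ and $R$. Its axioms have the form $\forall\vec x\,\exists y\,\varphi$ with $\varphi$ quantifier-free, and it implies that $R$ is reflexive. Moreover:*

*(a) If there is an infinite $E$-path, then $T$ has a model on $\mathbb N$ in which $A=\{0\}$ and every element has finitely many $R$-successors.*

*(b) If $T$ has a model with $|B_n|\le m_n<\infty$ for all $n\le r+1$, then there is an $E$-path $g(0),\ldots,g(r)$ with $g(n)<m_{n+1}$ for all $n\le r$.*

**Proof.** Let $\varepsilon(x,y)$ represent $E$ in Robinson's arithmetic. Add to that arithmetic a function symbol $g$ and the axioms

$$
g(0)=0,\qquad \varepsilon(g(x),g(x+1)),
$$
$$
A(y)\leftrightarrow y=0,\qquad
R(x,y)\leftrightarrow\bigl(y=x\ \vee\ y=x+1\ \vee\ y\le g(x)\bigr).
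$$

Replace functions by their graphs. Then introduce, for each subformula, a relation symbol of positive arity together with its defining axioms. This gives axioms of the required form, with vacuous quantifiers where necessary.

For (a), take the standard model and let $g$ be the path.

For (b), the numeral $n$ belongs to $B_n$, so every element $\le g(n)$ belongs to $B_{n+1}$. In a model of Robinson's arithmetic, an element different from the numerals $0,\ldots,m-1$ is $\ge$ each of $0,\ldots,m$. Hence, for $n\le r$, the element $g(n)$ is a numeral smaller than $m_{n+1}$. Since $\varepsilon$ is correct on numerals, these values form an $E$-path. $\Box$

### 4.2 One sort for each variable

Write $T$ in variables $v_1,\ldots,v_d$, where $d$ is at least three times the largest arity of a relation symbol. For a set $I$ of indices, $v_I$ denotes the corresponding list of variables.

Add to $T$ the axioms $\exists v_1(v_1=v_1)$ and $\forall v_i\exists v_j(v_i=v_j)$ for $i\ne j$. Add also the universal closures of $v_i=v_i$ and of

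$$
v_i=v_j\rightarrow(\alpha\leftrightarrow\alpha'),
$$

where $\alpha$ is atomic and $\alpha'$ results from replacing some occurrences of $v_i$ in $\alpha$ by $v_j$. Using spare variables for vacuous quantifiers, we may assume that every axiom is $\forall v_I\exists v_j\,\varphi$ with $j\notin I$. We continue to call the theory $T$.

A **sorted structure** consists of disjoint sets $L_1,\ldots,L_d$ and a truth value for each atomic formula under each assignment to the variables occurring in it. The variable $v_i$ ranges over $L_i$, whose members are said to have **sort** $i$. No connection between different atomic formulas is assumed. Compound formulas are evaluated as usual.

**Lemma 4.2** *If a sorted structure satisfies $T$, then there are an ordinary model $M$ of $T$ and surjections $t\mapsto[t]$ from each $L_i$ onto $M$ that preserve the truth values of all formulas.*

**Proof.** The added axioms make every $L_i$ nonempty. Call $t\in L_i$ and $u\in L_j$, where $i\ne j$, *adjacent* if they satisfy $v_i=v_j$. By the added axioms, adjacency is symmetric, it is transitive across three distinct sorts, and every element has a neighbor in every other sort. Let $[t]$ be the connected component of $t$, and let $M$ be the set of components.

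Elements of different sorts in one component are adjacent. Indeed, a shortest path between them cannot contain three consecutive elements of distinct sorts, so it alternates between two sorts. An alternating path $t,u,t',u'$ can be shortened too. A neighbor of $u$ in a third sort is adjacent to $t$ and $t'$, hence to $u'$, and so $t$ is adjacent to $u'$. The shortest path therefore has length 1.

Now take two atomic formulas with the same relation symbol, under assignments that give corresponding argument places elements of the same component. Choose distinct variables occurring in neither formula, one for each place, and assign them elements of the respective components. Substituting these variables one place at a time turns both formulas into the same formula and preserves their truth values.

This defines the relations on $M$, with $=$ being identity. Since each $L_i$ maps onto $M$, preservation extends to all formulas. $\Box$

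We shall also use three **staged sentences**:

$$
\forall v_3\exists v_1\,\bigl(A(v_3)\rightarrow v_1=v_3\bigr),
$$
$$
\forall v_1\forall v_3\exists v_2\,\bigl(R(v_1,v_3)\rightarrow v_2=v_3\bigr),
$$
$$
\forall v_2\forall v_3\exists v_1\,\bigl(R(v_2,v_3)\rightarrow v_1=v_3\bigr).
$$

We call $v_3$ the **late** variable, and the other universal variable, if any, the **early** variable. These sentences are trivially true. They acquire force when a finite stock of witnesses has to be fixed before the value of the late variable is known.

## 5 From theories to formulas

Take switches $s_1,\ldots,s_d,V,W$ with distinct atoms, and guards expressing the following conditions:

| Guard | Condition |
|---|---|
| $S_i$ | $s_i$ holds and none of $s_1,\ldots,s_{i-1}$ does |
| $Z$ | some $S_i$ holds |
| $U$ | $V$, $W$ or $Z$ holds |
| $O_i$ | $S_i$ holds or $Z$ fails |

The $S_i$ are mutually exclusive. Take further atoms $Y_i$ and $H_i$ for each sort $i$, and $P_\alpha^+$ and $P_\alpha^-$ for each atomic first-order formula $\alpha$ in $v_1,\ldots,v_d$. Put

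$$
X_i=O_i⟜Y_i,\qquad G_i=S_i⟜H_i,
$$
$$
G=G_1\sqcup\cdots\sqcup G_d,\qquad \mathit{Goal}=(V⟜G)\sqcup(W⟜G).
$$

We write $X_I$ for the list of the $X_i$ with $i\in I$.

For quantifier-free $\varphi$, obtain $\varphi^\sharp$ from the negation normal form of $\neg\varphi$ by replacing $\alpha$, $\neg\alpha$, $\wedge$, $\vee$ with $P^+_\alpha$, $P^-_\alpha$, $\sqcap$, $\sqcup$, respectively. With a sentence $\forall v_I\exists v_j\,\varphi$, where $I=\{i_1,\ldots,i_p\}$, associate the **answer** and **response** formulas

$$
\mathit{Ans}=\varphi^\sharp\sqcup{\sim}S_j\sqcup Z,\qquad
\mathit{Res}={\sim}S_{i_1}\sqcup\cdots\sqcup{\sim}S_{i_p}\sqcup G_j\sqcup Z.
$$

Finally, let

$$
\mathit{Later}(F)=(U⟜F)\sqcup U.
$$

Choosing the left disjunct of this formula is called **postponing**, and choosing the right one is called **declining**.

**Definition 5.1** The formula $K_E$ has the conclusion $\mathit{Goal}$ and the following premises, which we call its **hypotheses**:

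**(H1)** $U⟜\mathit{Goal}$.

**(H2)** $Z⟜G$.

**(H3)** For each atomic $\alpha$, with variables $v_I$:
$$X_I\ \Rightarrow\ P^+_\alpha\sqcup P^-_\alpha\sqcup Z.$$

**(H4)** For each axiom $\forall v_I\exists v_j\,\varphi$ of $T$:
$$X_I,\ (X_j⟜\mathit{Ans})\ \Rightarrow\ \mathit{Res}.$$

**(H5)** For each staged sentence $\forall v_I\exists v_j\,\varphi$:
$$X_{I\setminus\{3\}},\ (U⟜X_3),\ \bigl(X_j⟜\mathit{Later}(\mathit{Ans})\bigr)\ \Rightarrow\ \mathit{Later}(\mathit{Res}).$$

A **call** is a site of a hypothesis of kind (H3), (H4) or (H5). It is determined by that hypothesis and one thread. A **query** of a call of (H4) or (H5) is a site of its last premise, determined by one more thread. The **sort** of the query is $j$. All calls and queries are open from the start.

Intuitively, queries are the elements of a structure. A call of (H3) asks the environment for a truth value. A call of (H4) asks it for a witness, and the queries of that call are the candidates. The machine can dismiss a candidate by showing that it is no witness ($\varphi^\sharp$) or that it has been abandoned (${\sim}S_j$). If all candidates are dismissed, the environment must abandon an argument or concede $G_j$. The disjuncts $U$ and $Z$ release both players from unfinished business after the machine's first and second commitments in $\mathit{Goal}$.

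## 6 The counterstrategy

This section proves clause (b) of Theorem 2.2. Assume that there is an infinite $E$-path, and let $M$ be the model of Lemma 4.1(a). As in [5], the environment plays first and the interpretation is chosen afterwards.

### 6.1 The interpretations

A **setting** consists of truth values for the switches and a number $z$. It determines an interpretation as follows. The atom of each switch is the moveless game with the given truth value. In every other atomic game the provider has one move, which names an object, and it loses if it makes no move.

- In $Y_i$ it names a number $m$, and wins iff $S_i$ is false or $m=z$.
- In $H_i$ it names a number $m$, and wins iff $m\ne z$.
- In $P^+_\alpha$ (resp. $P^-_\alpha$) it names an assignment to the variables of $\alpha$. It wins iff the assignment satisfies $\alpha$ (resp. $\neg\alpha$) in $M$ and gives the value $z$ to any of these variables $v_i$ for which $S_i$ is true.

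These games are static, and their legal runs do not depend on the setting. We may assume that the machine plays legally.

### 6.2 The environment's play

**Stage 1** lasts until the machine chooses a disjunct of $\mathit{Goal}$ in the conclusion of $K_E$. **Stage 2** lasts until it selects some $G_j$ there. The rest is **stage 3**.

At the end of stage 1, the environment chooses in (H1) the disjunct opposite to the machine's. At the end of stage 2, it selects in (H2) some $G_{j'}$ with $j'\ne j$. It does both in all threads.

In every call of (H4) or (H5), for every $m$, it names $m$ throughout the antecedents of the queries whose last thread begins with $1^m0$. The query with last thread $1^m0^\omega$ will be called *query $m$*. The **value** of $v_i$ in a call is the number that the machine names in thread $0^\omega$ of the premise for $v_i$. Each call is now handled separately.

*Calls of (H3).* When all values are known, the environment selects the atom corresponding to the truth value of $\alpha$ in $M$, and names these values.

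*Calls of (H4).* When all values are known, the environment picks an $m$ such that the assignment extended by $v_j=m$ satisfies $\varphi$. Call this assignment $a$. The environment then watches query $m$.

1. If the machine selects ${\sim}S_j$ there, the environment selects $G_j$ in its response and names $m$.
2. If the machine selects $\varphi^\sharp$, the environment makes its $\sqcap$-choices so that the current subformula stays false under $a$. Suppose a literal is reached and the machine names an assignment satisfying it. That assignment differs from $a$ at some variable. If it differs at a $v_i$ with $i\in I$, the environment selects ${\sim}S_i$ for the least such $i$. Otherwise it selects $G_j$ and names $m$.

In all other situations it waits.

*Calls of (H5).* Let $C$ be $A$ for the first staged sentence. For the other two, let $C$ be the set of $R$-successors of the early value, once that value is known. This set is finite and nonempty.

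During stage 1, the environment postpones as soon as $C$ is known and the machine has postponed in query $m$ for all $m\in C$. If stage 1 ends first, it declines. After postponing, it proceeds as for (H4), choosing $m$ in $C$. This is possible: take the late value if it belongs to $C$, and any member of $C$ otherwise.

*Stage 3.* In every call whose decision or open response is still outstanding, the environment selects $Z$ and stops working on that call.

### 6.3 Choosing the setting

After the play, make $V$ or $W$ true iff the machine chose the corresponding disjunct of $\mathit{Goal}$. Make $s_j$ true iff it selected $G_j$ there. Let $z$ be the number it named in that $H_j$, or 0 if there is none. Then $\mathit{Goal}$ is false in the conclusion. Also, $U$ is true iff stage 1 ended, and $Z$ is true iff stage 2 ended.

It remains to see that all hypotheses are true. For (H1) and (H2), either the antecedent is false or the environment has selected an implication with a false guard.

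In a call of (H3), a selected atom can be false only if some $S_i$ is true and the value of $v_i$ is not $z$. Then the premise $X_i$ is false.

Suppose the environment selected ${\sim}S_i$ in a response and $S_i$ is true. The machine named two different values for $v_i$, one in the premise and one in its answer to query $m$. At least one of them is not $z$. The antecedent $X_j$ of that query is true because $j\ne i$. Since $U$ is true, either the premise or the query is false.

Suppose the environment selected $G_j$ and named $m$, and $G_j$ is false. Then $S_j$ is true and $z=m$. So the antecedent of query $m$ is true. Its answer is false, being either ${\sim}S_j$ or a literal with a value other than $m$ for $v_j$. Again the call has a false premise.

A call in which the environment selected $Z$ or declined has a true conclusion. So does one in which it postponed, if $U$ is false.

In the remaining cases the environment waits forever, and $Z$ is false. If it waits for a value, the corresponding premise is false. If it waits for postponements, then $U$ is false, and some query $m\in C$ has a true antecedent and a false consequent. If it waits on the answer to query $m$, then that answer is missing, unfinished, equal to $Z$, or a literal with an assignment that does not satisfy it. In each case the query is false.

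Thus the machine loses. Every thread used to falsify a premise has finitely many 1s, so the argument applies to both readings. We did not assume that the machine plays algorithmically. Clause (b) is proved.

## 7 Main lemma

**Lemma 7.1** *If there is no infinite $E$-path, then $K_E$ has a uniform solution under either reading.*

The whole of this section is devoted to the proof.

### 7.1 Terminology and notation

The machine maintains the links of Lemma 3.2 throughout. From now on, truth is computed with the switch values supplied by that lemma.

A query is **good** iff it is relevant and its antecedent is true in all relevant threads. If $S_i$ is true, then $O_l$ is false for every $l\ne i$. Hence:

> (2) If $S_i$ is true and $l\ne i$, then every relevant site of $X_l$ is true, and every relevant query of sort $l$ is good.

The machine reads the thread of a call as a record of the call's **arguments**, which are queries.

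- For (H3), the thread is read as $\langle(\tau_i)_{i\in I},\mu\rangle$. For (H4), it is read as $\langle(\tau_i)_{i\in I}\rangle$, and it is ignored if $I$ is empty. If $\tau_i$ codes a query of sort $i$, that query is the argument of sort $i$.
- For (H5), the thread is read as $1^k0\langle\tau,\lambda\rangle$, and $k$ is the **height** of the call. If there is an early variable $v_i$ and $\tau$ codes a query of sort $i$, that query is the **early argument**. The **late argument** will be read from $\lambda$, but only in the second phase of the strategy.

Before round $k$, a call of height $k$ is treated as having neither a height nor arguments. Arguments not supplied by these rules remain undefined.

We write $D(\alpha,\vec t,\mu)$ for the call of (H3) with arguments $\vec t$ and last coordinate $\mu$. For a query $t$ of sort 1 or 2, $C(k,t,\lambda)$ is the call of (H5) with height $k$, early argument $t$ and last coordinate $\lambda$. For the first staged sentence we write $C(k,\lambda)$, taking $\tau=0^\omega$.

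A negative site of $Y_i$ has as its signature the positive site coded by its last thread, if any. Whenever a call has an argument $t$ of sort $i$, each site $o$ of $Y_i$ in the corresponding premise is linked to $Y_i$ in thread $\#o$ of the antecedent of $t$. Lemma 3.1 gives:

> (3) In a relevant call, the premise belonging to a good argument is true in all relevant threads.

We say that $\alpha$ is **decided** at $\vec t$, positively or negatively, when the environment selects $P^+_\alpha$ or $P^-_\alpha$ in $D(\alpha,\vec t,0^\omega)$. Let $\ell$ be the greatest length of a move made up to that moment. By (1), the same selection has been made in every call $D(\alpha,\vec t,0^\ell\mu)$. The selected atom in such a call receives as its signature the positive site coded by $\mu$, if any.

Consider a query $q$ of a call whose arguments are all defined. Suppose the atomic subformulas of its $\varphi$ have been decided at these arguments and $q$, and the decisions make $\varphi$ false. Then the machine can **refute** $q$. It selects $\varphi^\sharp$ and makes its $\sqcup$-choices so that the current subformula stays true according to the decisions. If an atomic site $o$ is reached, it links $o$ to the selected atom in the appropriate call $D(\alpha,\vec t,0^\ell\#o)$. By (3) and Lemma 3.1:

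> (4) If all relevant calls of (H3) are true, and $q$ and the arguments of its call are good, then a refutation of $q$ is a true answer.

### 7.2 The strategy

**PHASE 1.** The machine postpones in a query $q$ of a call of (H5) as soon as one of the following conditions holds, *provided that the environment has not yet made a choice in the conclusion of that call*:

- the height is $k>0$, and the environment has postponed in $C(k-1,q,0^\omega)$;
- the height is 0, there is an early argument $t$, and $v_1=v_2$ has been decided at the pair consisting of $t$ and $q$.

In the second condition, one of $t,q$ has sort 1 and the other has sort 2.

If the environment postpones in $C(n+1,0^\omega)$, let $m_n$ be the number of moves in the play up to that moment. Phase 1 ends in either of two ways.

*Exit A.* The environment makes a choice in thread $0^\omega$ of (H1). The machine then repeats in its own $\mathit{Goal}$ all choices made in that thread. If an atom $H_j$ is reached, it links its own $H_j$ to it, assigning the signature accordingly. No further phase is entered.

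*Exit B.* The machine finds an $r$ such that $m_0,\ldots,m_{r+1}$ are defined and there is no $E$-path $g(0),\ldots,g(r)$ with $g(n)<m_{n+1}$ for all $n\le r$. This is a decidable condition. The machine goes to phase 2.

**PHASE 2.** The machine chooses $V⟜G$ in its $\mathit{Goal}$. It declines in every query of (H5) in which it has not postponed. Let $N$ bound the lengths of all moves of phase 1. From now on, if deleting the first $N$ bits of the coordinate $\lambda$ of a call of (H5) leaves the code of a query of sort 3, that query is the late argument of the call.

A query $t$ of sort $i$ is **killed** once the environment has selected ${\sim}S_i$ in the response of some call having $t$ as an argument. At a given round, these calls form a finite union of cylinders. So being killed by that round is decidable from finitely many bits of $\#t$. If $t$ is relevant, the killing call can be taken relevant, by replacing sufficiently late bits of its other coordinates with zeros.

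In every call whose arguments are all defined, the machine treats each query $q$ with an open, still unselected answer as follows. If $q$ has been killed, it selects ${\sim}S_j$, where $j$ is the sort of $q$. Otherwise it refutes $q$ if the decisions made so far allow this. Otherwise it waits.

Phase 2 ends when the environment has selected some $G_j$ in a response or in (H2).

**PHASE 3.** The machine picks a relevant site of such a $G_j$, which exists by (1). It selects $G_j$ in its $\mathit{Goal}$ and links its own $H_j$ to the $H_j$ of that site, assigning the signature accordingly. It selects $Z$ in all open answers that are still unselected. Existing links and refutations are continued.

All these prescriptions are of the kind allowed in Section 3, so they define an EPM. This machine does not depend on the interpretation, and it is never the first to move illegally.

Suppose, for a contradiction, that it loses a legal play. By Lemma 3.2, all hypotheses are then true in all relevant threads, and the machine's $\mathit{Goal}$ is false. Fix this play for the rest of the section.

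### 7.3 Where the play ends up

**Claim 7.2** *Phase 1 ends through Exit B.*

**Proof.** After Exit A, the machine's $\mathit{Goal}$ could be false only if the chosen guard, $V$ or $W$, were true. Then $U$ would be true, and the machine would be copying a true $\mathit{Goal}$ from (H1). So Exit A is not taken.

Suppose phase 1 never ends. Then $U$ is false, since otherwise (H1) would require a choice. Hence $Z$ is false as well.

We show by induction on $k$ that the environment postpones in $C(k,t,0^\omega)$ for every good $t$ of sort 1 or 2. The early premise of this relevant call is true by (3), and the late premise is true because $U$ is false.

First suppose the environment never makes a choice in the conclusion. Let $q$ be a good query of the call. If $k=0$, then (3) and (H3) force a decision of $v_1=v_2$ at $t$ and $q$. If $k>0$, the induction hypothesis applies to $C(k-1,q,0^\omega)$. Either way the machine postpones in $q$, and this makes $q$ true because $U$ is false. Relevant queries that are not good are true anyway. Thus all premises are true and the conclusion is false, which is impossible.

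So the environment makes a choice. It could, however, decline at a moment when some queries are still waiting. To exclude this, we complete the rule of phase 1 by the following convention: **the proviso stops the machine only when the environment's choice is to postpone; if the environment declines, the machine continues to apply the two conditions.** The preceding argument then covers declining too, since it makes all premises true while the conclusion $U$ is false. This completes the induction.

The same argument shows that the environment postpones in every $C(n+1,0^\omega)$. Hence every $m_n$ is defined. The finite $E$-paths with $g(n)<m_{n+1}$ at all positions form a finitely branching tree with no infinite branch. By König's lemma this tree is finite. So Exit B eventually applies, a contradiction. $\Box$

The machine has therefore chosen $V⟜G$. As its $\mathit{Goal}$ is false, $V$ and $U$ are true.

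**Claim 7.3** *Phase 2 never ends.*

**Proof.** Suppose the machine enters phase 3 and selects $G_j$. Since this $G_j$ is false, $S_j$ and $Z$ are true.

We first show that no good query $t$ of sort $j$ has been killed. Otherwise, take a relevant call with argument $t$ in which ${\sim}S_j$ was selected. By (2) and (3), all its premises other than the last are true, and all its defined arguments are good. Its queries have some sort $l\ne j$, so the relevant ones are good. In each of them the machine has declined, selected $Z$ or ${\sim}S_l$, or given a refutation. All these are true, the last by (4). Hence the response ${\sim}S_j$ is true, a contradiction.

Now consider the site of $G_j$ picked in phase 3. If it lies in (H2), it is true because $Z$ is. Otherwise it lies in a relevant call whose queries have sort $j$ and whose arguments have other sorts. By (2), all premises but the last are true, and all defined arguments are good. A good query of this call has not been killed. So the machine has declined there, selected $Z$, or given a refutation, and the query is true.

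Thus the environment's $G_j$ is true in either case. By the link, so is the machine's, a contradiction. $\Box$

It follows that $Z$ is false, since otherwise (H2) would force the end of phase 2. In particular, every ${\sim}S_i$ is true.

### 7.4 Reading a model off the play

Call a query **live** if it is good and is never killed. Let $L_i$ be the set of live queries of sort $i$. By (3) and (H3), every atomic formula is decided at every appropriate tuple of good queries. These decisions make $L_1,\ldots,L_d$ a sorted structure.

**Claim 7.4** *Let $c$ be a relevant call of (H4), or a relevant call of (H5) in which the environment postponed. Suppose its arguments are all defined and live. Then $c$ has a live query $q$ that, together with those arguments, satisfies $\varphi$. In the case of (H5), $q$ can be chosen among the queries in which the machine postponed.*

**Proof.** Suppose there is no such $q$. Relevant queries that are not good are true. So are those in which the machine declined, because $U$ is true.

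Every other relevant query of $c$ is eventually killed, or is live and makes $\varphi$ false. The machine therefore eventually selects ${\sim}S_j$ in it or refutes it. Either answer is true. Together with (3), this makes all premises of $c$ true.

The environment must consequently select a true response. It cannot select $Z$, which is false. Selecting ${\sim}S_i$ would kill a live argument, and selecting $G_j$ would end phase 2. This is a contradiction. $\Box$

Every appropriate tuple of live queries is the argument tuple of a relevant call of each hypothesis (H4). By Claim 7.4, the sorted structure satisfies $T$. Let $M$ and $t\mapsto[t]$ be given by Lemma 4.2.

### 7.5 Counting the moves

**Claim 7.5** *If $m_n$ was defined during phase 1, then the ball $B_n$ of $M$ has at most $m_n$ elements.*

**Proof.** Let $b\in B_n$. Since $R$ is reflexive, there are $b_0,\ldots,b_{n+1}$ such that $A(b_0)$, each $R(b_l,b_{l+1})$ holds, and $b_n=b_{n+1}=b$. Choose $y_l\in L_3$ with $[y_l]=b_l$, and put $\lambda_l=0^N\#y_l$.

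We construct calls

$$
c_0=C(n+1,\lambda_0),\qquad c_l=C(n+1-l,q_{l-1},\lambda_l)\quad(1\le l\le n+1),
$$

and live queries $q_l$ of $c_l$, such that $[q_l]=b_l$ and the machine postponed in $q_l$ within the first $m_n$ moves.

By (1), replacing $0^\omega$ with $\lambda_l$ does not change the history of a call during phase 1. So the environment postponed in $c_0$ within the first $m_n$ moves.

Suppose it postponed in $c_l$ within that time. This call is relevant, its arguments are live, and its late argument is $y_l$. Claim 7.4 supplies a live query $q_l$ in which the machine postponed, and the staged sentence gives $[q_l]=b_l$. By the proviso in phase 1, the machine's postponement in $q_l$ preceded the environment's postponement in $c_l$.

If $l\le n$, the machine postponed in $q_l$ because the environment had already postponed in $C(n-l,q_l,0^\omega)$. By (1), it had then also postponed in $c_{l+1}$. The construction therefore continues.

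The last call has height 0. The machine postponed in $q_{n+1}$ because $v_1=v_2$ had been decided at $q_n$ and $q_{n+1}$. The decision was positive, as both queries represent $b$. A positive decision is made by a single move. We have thus associated with $b$ one of the first $m_n$ moves. This move decides $v_1=v_2$ positively at some $(t,u)\in L_1\times L_2$ with $[t]=[u]=b$.

Suppose the same move is associated with $b'$ through a pair $(t',u')$. Its address is a common initial segment of $\langle\#t,\#u,0^\omega\rangle$ and $\langle\#t',\#u',0^\omega\rangle$. It is therefore also an initial segment of $\langle\#t,\#u',0^\omega\rangle$. So the move decides $v_1=v_2$ positively at $(t,u')$, and

$$
b=[t]=[u']=b'.
$$

Different elements of $B_n$ are associated with different moves, which proves the claim. $\Box$

Let $r$ be the number found at Exit B. By Claim 7.5, $|B_n|\le m_n$ for all $n\le r+1$. Lemma 4.1(b) now produces a path of exactly the kind excluded at that exit. This contradiction proves Lemma 7.1.

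## 8 Finishing the proof

Lemma 7.1 is clause (a) of Theorem 2.2, and Section 6 established clause (b). With Lemma 2.1, they show that $K_E$ is valid iff there is no infinite $E$-path. This gives $\Pi^1_1$-hardness under both readings. The following lemma completes the theorem.

**Lemma 8.1** *Under the countable reading, the set of uniformly valid formulas is $\Pi^1_1$.*

**Proof.** A formula fails to be uniformly valid iff, for every HPM, there are a valuation, a computation branch and constant static games for the atoms such that the resulting run is lost. We show that these games can be coded by reals in an arithmetical way.

By Lemma 4.7 of [4], the legal runs of a static game satisfy the following condition for each player $\wp$:

> (5) If a $\wp$-delay of a run $\Delta$ is $\wp$-illegal, then so is $\Delta$.

It suffices to require (5) for finite runs. Indeed, given a $\wp$-illegal $\wp$-delay $\Delta'$, take an initial segment of $\Delta$ containing all moves of the shortest illegal initial segment of $\Delta'$. The same moves, in the order of $\Delta'$, form a finite $\wp$-illegal $\wp$-delay of that segment.

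Call a game *countably presented* if its legal positions satisfy (5) and its legal $\top$-won runs are exactly the legal $\top$-delays of the members of a countable list of legal runs. Being such a presentation is an arithmetical condition on a real.

Every countably presented game is static. Let $\Delta'$ be a $\top$-delay of a $\top$-won run $\Delta$. If $\Delta$ is $\bot$-illegal, then so is $\Delta'$ by (5), because $\Delta$ is a $\bot$-delay of $\Delta'$. If $\Delta$ is legal, then $\Delta'$ is not $\top$-illegal, and it is a $\top$-delay of a listed run. Either way $\top$ wins $\Delta'$. The corresponding condition for $\bot$ is the contrapositive.

Now suppose a machine loses a run $\Gamma$. Keep the legal positions of each atomic game. If $\Gamma$ is illegal, take empty lists. Otherwise list, for each atom, the histories of its true relevant sites, with the provider labeled $\top$. These lists are countable. Since the original games were static, the new games give all relevant atomic sites the same truth values. So $\Gamma$ remains lost.

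Legality of $\Gamma$ is arithmetical in these data by (1). Its winner is arithmetical too, since relevant threads can be enumerated by numbers. Failure of uniform validity thus has the form “for every number there is a real satisfying an arithmetical condition”, which is $\Sigma^1_1$. $\Box$

**Corollary 8.2** *Under either reading, the valid formulas have no recursively enumerable axiomatization. Nor are they the logic of an arithmetical class of finite Kripke frames, or of a class of frames defined by an arithmetical set of first-order sentences.*

**Proof.** Each of these would make the set of valid formulas arithmetical. In the last case, use the standard translation into first-order logic and Gödel's completeness theorem. A $\Pi^1_1$-hard set is not arithmetical. $\Box$

**Corollary 8.3** *Under the standard reading, validity is $\Pi^1_1$-hard for formulas with a single occurrence of $\bot$.*

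**Proof.** Let $K(Q)$ result from replacing every $\bot$ in $K$ by a new atom $Q$. We claim that $K$ is uniformly valid iff $(Q⟜\bot)⟜K(Q)$ is. By Theorem 2.6(a) and Facts 3.2 and 3.3 of [5], uniform validity contains the theorems of **Int** and is closed under modus ponens for $⟜$.

For one direction, substitute $\bot$ for $Q$. For the other, **Int** proves

$$
K(Q'),\ (Q'⟜Q),\ (Q⟜Q')\ \Rightarrow\ K(Q).
$$

Substitute $\bot$ for $Q'$, and note that $\bot⟜Q$ is won by making no moves. $\Box$

The axiomatization problem of [9] therefore has a negative answer. We have not determined here the exact complexity under the standard reading, or whether the logic is complete for some class of Kripke frames of a kind not covered by Corollary 8.2.

## References

[1] R. N. Almeida and S. B. Knudstorp. *Medvedev logic is undecidable*. arXiv:2609.13359 (2026).

[2] A. Blass. *Degrees of indeterminacy of games*. **Fundamenta Mathematicae** 77 (1972), 151–166.

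[3] A. Blass. *A game semantics for linear logic*. **Annals of Pure and Applied Logic** 56 (1992), 183–220.

[4] G. Japaridze. *Introduction to computability logic*. **Annals of Pure and Applied Logic** 123 (2003), 1–99.

[5] G. Japaridze. *The intuitionistic fragment of computability logic at the propositional level*. **Annals of Pure and Applied Logic** 147 (2007), 187–227. arXiv:cs/0602011.

[6] G. Japaridze. *In the beginning was game semantics*. In: **Games: Unifying Logic, Language, and Philosophy**. Springer, 2009. arXiv:cs/0507045.

[7] G. Japaridze. *Many concepts and two logics of algorithmic reduction*. **Studia Logica** 91 (2009), 1–24.

[8] G. Japaridze. *A new face of the branching recurrence of computability logic*. **Applied Mathematics Letters** 25 (2012), 1585–1589. arXiv:1102.1054.

[9] G. Japaridze. *A survey of computability logic*. arXiv:1612.04513 (2016).

[10] A. N. Kolmogorov. *Zur Deutung der intuitionistischen Logik*. **Mathematische Zeitschrift** 35 (1932), 58–65.

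[11] I. Mezhirov and N. Vereshchagin. *On abstract resource semantics and computability logic*. **Journal of Computer and System Sciences** 76 (2010), 356–372.

[12] H. Rogers. **Theory of Recursive Functions and Effective Computability**. McGraw-Hill, 1967.

[13] G. F. Rose. *Propositional calculus and realizability*. **Transactions of the American Mathematical Society** 75 (1953), 1–19.

[14] W. Xu and S. Liu. *The countable versus uncountable branching recurrences in computability logic*. **Journal of Applied Logic** 10 (2012), 431–446.
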